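\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
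\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\title[Kolmogorov--Onsager laws and intermittency]{The Kolmogorov--Onsager laws and intermittency for a dynamic model of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the three-dimensional Navier--Stokes equations stirred by random eddies which do no work and whose strength, at every point and scale, is read off the velocity increments of the solution. The rule is the same at all scales and prescribes no regularity exponent. When two dimensionless constants are large, we prove that every Leray solution obeys Onsager's critical bound, uniformly in the viscosity. Under a smooth random force, every stationary solution satisfies the zeroth law, and its absolute structure function of order three is comparable to $\eps r$ down to the Kolmogorov scale. The same solutions are intermittent: their scaling exponents of high order grow sublinearly.
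\end{abstract}
\maketitle

\section{Introduction}

Three statements are at the core of the phenomenology of three-dimensional turbulence \cite{K41,Onsager,Frisch}. The power $\eps$ needed to keep a fluid moving at speed $U$ in a unit box is comparable to $U^3$, however small the viscosity (the zeroth law). The third moment of the velocity increments across a distance $r$ is comparable to $\eps r$, so that the velocity has exactly Onsager's critical regularity. Higher moments violate dimensional analysis (intermittency). None of the three is known for general solutions of the Navier--Stokes equations. Conditional results can be found in \cite{BCPW,Drivas}, and particular dissipative solutions, with forces designed for the purpose, in \cite{BDL,BCCDL,CP}. There are rigorous theories for the Burgers equation and for dyadic models \cite{BK,CF}. Rough transport noise is known to regularize passive scalars \cite{GGM,DGP,Rowan} and two-dimensional active scalars \cite{CM,GLP,LT}, with an exponent inherited from the noise, and transport noise can prevent blow-up in three dimensions \cite{FL,Agresti}. For intermittency of passive scalars see \cite{HCR,Anom}.

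In the kinematic model of \cite{JDEMS} the velocity is a sum of random eddies of size $\ell_j$ and speed $\ell_j^\alpha$. Fefferman and Mayboroda \cite{FM} proved Richardson's law and anomalous scalar dissipation for it, and De Lellis \cite{DL} proved that passive scalars acquire the Obukhov--Corrsin regularity. As stressed in \cite{JDEMS}, Kolmogorov's exponent is an input of that model, whose velocity has no pressure and no energy cascade. Here we close the loop: the eddies act on a solution of the Navier--Stokes equations, and that solution determines their strength. We prove all three statements for the resulting nonlinear equation, with the exponent $1/3$ as an output. We know of no earlier incompressible fluid equation for which this has been done.

\subsection{The dynamic model}
Let $\T^3=\R^3/\Z^3$, let $H\subset L^2(\T^3;\R^3)$ consist of the divergence-free fields with zero mean, and let $\PP$ be the orthogonal projection onto $H$. Convolutions are taken over $\R^3$, and $\delta_zv=v(\cdot+z)-v$.

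Fix a real radial $\psi\not\equiv0$ whose Fourier transform $\widehat\psi(k)=\int\psi e^{-ik\cdot x}\dd x$ is smooth and supported in $\{1\le|k|\le2\}$. The parameters of the model are an integer $j_0\ge1$ and two numbers $M,K\ge1$. Following \cite{FM,DL}, put
\[
 \ell_j=2^{-j},\qquad W^\alpha=\mathbf e_\alpha\times\nabla\psi,\qquad
 W_j^\alpha(x)=\sum_{n\in\Z^3}W^\alpha((x+n)/\ell_j),\qquad\alpha\in\{1,2,3\}.
\]
An \emph{eddy} is a triple $e=(j,\alpha,y)$ with $j\ge j_0$ and $y\in\T^3$. It acts on $H$ by transport with pressure, that is, through the skew-symmetric operator $V_e$ given by
\[
 W_e=W_j^\alpha(\cdot-y),\qquad X_e=W_e\cdot\nabla,\qquad V_e=\PP X_e.
\]
Let $\omega(x)=\pi^{-2}(1+|x|^2)^{-2}$, which has integral one, and $\omega_R=R^{-3}\omega(\cdot/R)$. The \emph{amplitude} at scale $j$ is a local average of the velocity increments:
\begin{equation}\label{eq:A}
 A_j=A_j[v]=(\omega_{M\ell_j}*E_j)^{1/3},\qquad
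 E_j(x)=\frac1{|B_{\ell_j}|}\int_{B_{\ell_j}}|\delta_zv(x)|^3\dd z.
\end{equation}
On the eddies of scale $j$ define the measure
\[
 \int(\cdots)\,\pi_j(\mathrm de)=\sum_\alpha\int_{\T^3}(\cdots)\,\ell_j^{-2}A_j(y)\dd y.
\]
Finally fix finitely many trigonometric polynomials $f_i\in H$ and set $\eps=\frac12\sum_i\norm{f_i}_2^2\ge0$. The model is the It\^o equation
\begin{equation}\label{eq:model}
 \begin{aligned}
 \mathrm dv+[\PP(v\cdot\nabla v)-\nu\Delta v]\dd t
 ={}&\int\bigl(2K\ell_j^{-2}A_j(y)\bigr)^{1/2}V_ev\;\mathcal W(\mathrm de,\mathrm dt)\\
 &+K\sum_{j\ge j_0}\int V_e^2v\,\pi_j(\mathrm de)\dd t+\sum_if_i\dd\beta_i,
 \end{aligned}
\end{equation}
where $\mathcal W$ is a white noise in $(j,\alpha,y,t)$ and the $\beta_i$ are independent Brownian motions.

The eddies contribute $K\sum_j\int\frac{\mathrm d^2}{\mathrm ds^2}\big|_{s=0}\Phi(\exp(sV_e)v)\,\pi_j(\mathrm de)$ to the generator. This describes short-lived eddies of random sign whose amplitude is fixed at birth. Each of them preserves the kinetic energy, and those of scale $j$ have diffusivity of order $K\ell_jA_j$. The rule sees only velocity differences. Equation \eqref{eq:model} is invariant under
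\begin{equation}\label{eq:scaling}
 v\mapsto\lambda v(x,\lambda t),\qquad\nu\mapsto\lambda\nu,\qquad\eps\mapsto\lambda^3\eps.
\end{equation}

\begin{definition}[Leray solutions]
Let $\nu\ge0$. A Leray solution is an adapted process with weakly continuous paths in $H$, on some filtered probability space carrying the noises, with the following properties. It satisfies \eqref{eq:model} when tested with trigonometric polynomials in $H$. The norm of $v_0=v(0)$ has finite moments of all orders and, almost surely for all $t$,
\begin{equation}\label{eq:Leray}
 \norm{v(t)}_2^2+2\nu\int_0^t\norm{\nabla v}_2^2\dd s\le\norm{v_0}_2^2+2\eps t+2\sum_i\int_0^t\langle v,f_i\rangle\dd\beta_i.
\end{equation}
When $\nu=0$ the viscous terms are omitted, and we require $\E\int_0^T\norm v_{B^{1/6}_{3,3}}^3\dd t<\infty$ for all $T$ (this is automatic when $\nu>0$). The solution is \emph{stationary} if the law of $v(t)$ does not depend on $t$.
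\end{definition}

\subsection{Main theorems}
The three theorems hold under the assumption
\begin{equation}\label{eq:parameters}
 j_0\ge j_*,\qquad M\ge C_1,\qquad K\ge C_1M,
\end{equation}
where $j_*$ depends only on $\psi$, and $C_1$ only on $\psi$ and $j_0$. Their constants depend on $\psi,j_0,M,K$ and, in the last two theorems, on the largest frequency of the $f_i$. They never depend on $\nu$, on $\eps$, or on the solution.

\begin{theorem}[Onsager's bound]\label{thm:Onsager}
For every $\nu\ge0$ and $v_0\in H$ there is a Leray solution. Every Leray solution satisfies
\begin{equation}\label{eq:Onsager}
 \E\int_0^T\norm{\delta_zv(t)}_3^3\dd t\le C|z|\,\bigl(\E\norm{v_0}_2^2+\eps T\bigr)
 \qquad\text{for all }z\in\R^3,\ T>0.
\end{equation}
If $\eps=0$, then $\E\norm{v(t)}_2^2\le Ct^{-2}$. Any sequence of Leray solutions with the same datum and force and with $\nu\to0$ has a subsequence converging in law, in $L^3((0,T)\times\T^3)$ for all $T$, to a Leray solution with $\nu=0$.
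\end{theorem}

For $\eps>0$ and a stationary solution, the structure functions and the Kolmogorov scale are
\[
 S_p(r)=\frac1{|B_r|}\int_{B_r}\E\norm{\delta_zv}_p^p\dd z,\qquad\eta=(\nu^3/\eps)^{1/4}.
\]

\begin{theorem}[Zeroth law and third-order law]\label{thm:K41}
Stationary Leray solutions exist for all $\nu\ge0$. There is $C_*\ge1$ such that, if $\eps>0$ and $C_*\eta\le1$, each of them satisfies
\[
 c\eps\le\bigl(\E\norm v_2^2\bigr)^{3/2}\le C\eps,\qquad\qquad
 c\eps r\le S_3(r)\le C\eps r\quad\text{for all }r\in(0,1]\text{ with }r\ge C_*\eta.
\]
\end{theorem}

\begin{theorem}[Intermittency]\label{thm:int}
For every $h>0$ there are $p_h<\infty$ and $c_h>0$ such that, for the same solutions and the same range of $r$,
\[
 S_p(r)^{1/p}\ge c_h\,\eps^{1/3}r^h\qquad\text{for all }p\ge p_h.
\]
\end{theorem}

In particular, for $\nu=0$ the exponents $\zeta_p=\limsup_{r\to0}\log S_p(r)/\log r$ satisfy $\zeta_3=1$ and $\limsup_{p\to\infty}\zeta_p/p\le0$, whereas self-similarity would give $\zeta_p=p/3$.

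\subsection{Scope and credits}
The theorems say nothing about the case $K=0$: under \eqref{eq:parameters} the energy flux of the eddies dominates that of the inertial term. Unlike those of \cite{JDEMS}, our eddies are white in time. The number $\eps$ is the mean power input and, as usual for Leray solutions, we do not prove that $\nu\E\norm{\nabla v}_2^2\le\eps$ is an equality. We also do not exclude that $S_p=\infty$ for large $p$.

Testing with a quadratic energy adapted to the covariance of the eddies is the strategy of \cite{DL}; see also \cite{CM,GGM,DGP}. That a sign for the flux would imply \eqref{eq:Onsager} was shown by Drivas \cite{Drivas}, and the bound for the inertial flux comes from \cite{CET,DR}. Eddy rates which depend on the local velocity appear in Kerstein's one-dimensional model \cite{Kerstein}, and transport noise of eddy-viscosity type in \cite{Memin,FLL}.

\section{Plan of the paper}

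Frequencies range over $\Lambda=2\pi\Z^3$, and $\tau(D)$ is the multiplier with symbol $\tau$. The symbol of $\PP$ is $P_k=\Id-k\otimes k/|k|^2$. Radial functions are identified with their profiles. Fix a smooth radial $\chi\ge0$, supported in $\{1/2\le|k|\le2\}$, with $\sum_{m\in\Z}\chi(\ell_mk)=1$ for $k\ne0$. Put $\Delta_m=\chi(\ell_mD)$ and
\[
 \sigma_p(r)=\Bigl(\frac1{|B_r|}\int_{B_r}\norm{\delta_zv}_p^p\dd z\Bigr)^{1/p},\qquad U_j=\sigma_3(\ell_j).
\]

\begin{definition}[The test symbol and the cubic functional]
For $0<r\le1$ let
\[
 g(\rho)=\bigl(1+(r\rho)^{1/4}\bigr)^{-2},\qquad
 g^J(\rho)=-\int_\rho^\infty\sum_{m\le J}\chi(\ell_ms)g'(s)\dd s,
\]
\[
 \gamma(\rho)=\min\{(r\rho)^{1/4},(r\rho)^{-1/2}\},\qquad\gamma_j=\gamma(2^j),\qquad w_j=2^j\gamma_j,\qquad
 \cN_r(v)=\sum_{j\ge0}w_jU_j^3.
\]
\end{definition}

The $g^J$ have compact support and increase to $g$. The letter $\widetilde g$ will stand for $g$ or any of the $g^J$. With $x=(r\rho)^{1/4}$ we have $-\rho g'=\frac12x(1+x)^{-3}$, whence
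\begin{equation}\label{eq:g}
 -\rho g'\ge c\gamma,\qquad|\rho^a\widetilde g^{(a)}|\le C_a\gamma\quad(a\ge1),\qquad
 -\rho^{3/2}g'\text{ is increasing}.
\end{equation}
Note also that
\begin{equation}\label{eq:gamma}
 2^{-1/2}\le\gamma_{j+1}/\gamma_j\le2^{1/4}.
\end{equation}

\begin{definition}[Flux]
The rate at which the nonlinear terms of \eqref{eq:model} decrease $\frac12\langle\widetilde g(D)v,v\rangle$ is
\[
 \Pi[\widetilde g]=\langle v\cdot\nabla v,\widetilde g(D)v\rangle+K\sum_{j\ge j_0}I_j[\widetilde g],\qquad
 I_j[\widetilde g]=\int\bigl\langle V_ev,\;V_e\widetilde g(D)v-\widetilde g(D)V_ev\bigr\rangle\,\pi_j(\mathrm de).
\]
\end{definition}

Theorems \ref{thm:Onsager} and \ref{thm:K41} rest on the following deterministic inequality.

\begin{proposition}[Coercivity of the flux]\label{prop:flux}
Assume \eqref{eq:parameters}, and let $v\in H$ satisfy $\cN_1(v)<\infty$. For every $0<r\le1$ we have $|\Pi[g^J]|\le C\cN_r(v)$, the limit $\Pi_r(v)=\lim_J\Pi[g^J]$ exists, and
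\[
 \cN_r(v)\le\Pi_r(v)\le C\cN_r(v).
\]
\end{proposition}

Sections \ref{sec:det} and \ref{sec:symbols} collect the tools for its proof. If $A_j$ were constant, $I_j[g]$ would be the quadratic form of a multiplier. In Section \ref{sec:principal} we show that this multiplier is positive, in spite of the pressure. For variable $A_j$ there is no sign. Averaging in \eqref{eq:A} over the length $M\ell_j$ reduces the errors, but it also weakens the principal term, which is only bounded below by $cM^{-1}\cN_r$. Section \ref{sec:errors} bounds the errors by $CM^{-7/6}\cN_r$. The two exponents in $\gamma$ were chosen to leave this gap.

Theorems \ref{thm:Onsager} and \ref{thm:K41} are deduced in Section \ref{sec:balance}. Section \ref{sec:moments} shows that high moments of a stationary solution barely change when the test function is strained. Since a strain sends a test function to arbitrarily high frequencies while keeping its $L^1$ norm bounded, high moments can only decay slowly with the scale. Section \ref{sec:completion} turns this into Theorem \ref{thm:int}.

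Until the end of Section \ref{sec:errors}, constants depend only on $\psi$ unless indicated. Dependence on the Lebesgue exponent $p$ is always displayed.

\section{Deterministic estimates on increments and amplitudes}\label{sec:det}

\begin{lemma}\label{lem:inc}
Let $v\in H$, $1\le p<\infty$, and let $\tau$ be a Schwartz function with $\tau(0)=0$. Then
\begin{gather}
 \norm{\delta_zv}_p\le C(1+|z|/r)\sigma_p(r),\qquad\norm{\tau(rD)v}_p\le C_\tau\sigma_p(r),\qquad\norm v_p\le C\sigma_p(1),\label{eq:inc}\\
 \sigma_p(\ell_j)\le C\sum_{m\ge0}\min(1,2^{m-j})\norm{\Delta_mv}_p.\label{eq:LP}
\end{gather}
Moreover $\cN_r$ is comparable to $\sum_{m\ge0}w_m\norm{\Delta_mv}_3^3$, and
\begin{equation}\label{eq:N}
 \sigma_3(r)^3\le Cr\cN_r,\qquad\cN_r\le r^{-1/2}\cN_1,\qquad c\norm v_2^3\le\cN_1\le C\norm v_2\norm{\nabla v}_2^2.
\end{equation}
\end{lemma}
\begin{proof}
For $|z|\le r$, average $\norm{\delta_zv}_p\le\norm{\delta_{z/2+y}v}_p+\norm{\delta_{z/2-y}v}_p$ over $|y|<r/2$. Subadditivity then gives the first bound in \eqref{eq:inc}. The other two follow because the kernel of $\tau$ and the field $v$ have zero mean. Bernstein's inequality gives \eqref{eq:LP}. By \eqref{eq:gamma},
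\[
 \min(1,2^{m-j})(w_j/w_m)^{1/3}\le2^{-|m-j|/6},
\]
so the comparability follows from \eqref{eq:inc}, \eqref{eq:LP} and Young's inequality. In particular $\cN_1^{1/3}$ is the norm of $B^{1/6}_{3,3}$. The last bound in \eqref{eq:N} comes from $H^{2/3}\subset B^{1/6}_{3,3}$, and the others are immediate.
\end{proof}

\begin{lemma}\label{lem:A}
Let $v\in H\cap L^3$, $p\ge3$ and $\tau\in C_c^\infty(\R^3\setminus\{0\})$. Then
\begin{gather}
 \norm{A_j}_p\le\sigma_p(\ell_j),\qquad|\nabla^2A_j|\le C(M\ell_j)^{-2}A_j,\label{eq:A1}\\
 A_j(x)\le C(1+|x-y|/\ell_j)^2A_j(y),\label{eq:A2}\\
 |\tau(\ell_jD)v|\le C_\tau MA_j\quad\text{pointwise}.\label{eq:A3}
\end{gather}
\end{lemma}
\begin{proof}
The first bound is Jensen's inequality. The next two follow from $|\nabla\omega|+|\nabla^2\omega|\le C\omega$ and $\omega(x+z)\le C(1+|z|)^4\omega(x)$. Let $\varrho$ be the normalized indicator of $B_1$. The field $u=(1-\widehat\varrho(\ell_jD))v$ satisfies $|u|^3\le E_j$. Since $\widehat\varrho<1$ off the origin, $\tau/(1-\widehat\varrho)$ has a Schwartz kernel. Therefore
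\[
 |\tau(\ell_jD)v|\le C_\tau\,\omega_{\ell_j}*|u|\le C_\tau(\omega_{\ell_j}*E_j)^{1/3},
\]
and \eqref{eq:A3} follows from $\omega_{\ell_j}\le M^3\omega_{M\ell_j}$.
\end{proof}

Since $U_j\le2^{-j/6}\cN_1^{1/3}$, the next lemma shows that the series in \eqref{eq:model} converge after testing.

\begin{lemma}\label{lem:coeff}
Let $\varphi\in H$ be a trigonometric polynomial, and let $\mathsf P$ be the identity or a Fourier truncation. Then
\[
 \int\langle v,V_e\varphi\rangle^2\pi_j(\mathrm de)\le C_\varphi\ell_jU_j\norm v_2^2,\qquad
 \int|\langle\mathsf PV_ev,V_e\varphi\rangle|\,\pi_j(\mathrm de)\le C_\varphi U_j^2.
\]
\end{lemma}
\begin{proof}
As $\norm{W_j^\alpha}_2^2\le C\ell_j^3$, we have $\int\norm{V_eu}_2^2\,\pi_j(\mathrm de)\le C\ell_jU_j\norm{\nabla u}_3^2$ for all $u$. This gives the first bound. In the second, $v$ may be replaced by its smooth truncation $u$ at frequency $C_\varphi2^j$. Then $\norm{\nabla u}_3\le C_\varphi U_j/\ell_j$ by \eqref{eq:inc}, and we conclude by Cauchy--Schwarz.
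\end{proof}

\section{Symbols and trilinear forms}\label{sec:symbols}

For a matrix-valued function $\fn$ on $\R^3\times\R^3$ and real $A,f,f'$ set
\[
 \cT(\fn;A,f,f')=\sum_{k,k'\in\Lambda}\widehat A(k'-k)\,\overline{\widehat{f'}(k')}\cdot\fn(k,k')\widehat f(k).
\]
If $\fn=\iint e^{i(k\cdot z+k'\cdot z')}N(z,z')\dd z\dd z'$, we write $\norm\fn_*=\norm N_1$. In this case $\cT$ is the integral of $A(x)f'(x-z')\cdot N(z,z')f(x+z)$, so
\begin{equation}\label{eq:Holder}
 |\cT(\fn;A,f,f')|\le\norm\fn_*\norm A_{p_1}\norm f_{p_2}\norm{f'}_{p_3},\qquad\textstyle\sum_i1/p_i=1.
\end{equation}
The norm $\norm\cdot_*$ is submultiplicative and invariant under invertible linear changes of variables. On functions supported in a fixed ball it is controlled by the $C^8$ norm.

\subsection{The symbol of one scale}
Fix $j$ and write $\ell=\ell_j$. The Fourier coefficient of $X_ef$ at $\xi$ is
\[
 -\ell^4\sum_ke^{-i(\xi-k)\cdot y}\,\widehat\psi(\ell(\xi-k))\;\mathbf e_\alpha\cdot(\xi\times k)\;\widehat f(k).
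\]
Hence, for any multiplier $\mathfrak a$,
\begin{equation}\label{eq:symbol}
 \int\langle\mathfrak a(D)X_ef,X_ef'\rangle\,\pi_j(\mathrm de)=\cT\Bigl(\sum_{\xi\in\Lambda}\Psi\,\mathfrak a(\xi);A_j,f,f'\Bigr),
\end{equation}
where
\[
 \Psi=\Psi(\xi;k,k')=\ell^6\,\widehat\psi(\ell(\xi-k))\,\widehat\psi(\ell(\xi-k'))\,(\xi\times k)\cdot(\xi\times k').
\]
Define
\[
 F=\Psi\Bigl[\frac{\widetilde g(k)+\widetilde g(k')}2-\widetilde g(\xi)\Bigr]P_\xi,\qquad
 \fl=\sum_{\xi\in\Lambda}F,\qquad\fm=(2\pi)^{-3}\int_{\R^3}F\dd\xi.
\]
Then $I_j[\widetilde g]=\cT(\fl;A_j,v,v)$. For $\widetilde g=g$ and rough $v$ we take this as the definition.

We will use the variables
\[
 \bar k=(k+k')/2,\qquad n=k'-k,\qquad q=\xi-\bar k.
\]
On the support of $\Psi$ we have $|n|\le4/\ell$ and $|q|\le2/\ell$. In the region $|\bar k|\ge2^{j+5}$, the notation $O(a)$ stands for a smooth function bounded by $Ca$, for which each derivative in $\bar k$ gains a factor $|\bar k|^{-1}$ and each derivative in $(n,q)$ a factor $\ell$.

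\begin{lemma}[Cancellation]\label{lem:cancel}
In the region $|\bar k|\ge2^{j+5}$ let $\theta=(\ell|\bar k|)^{-1}$, and let $\mathfrak a=\mathfrak a_1+O(a\theta^2)$, where $\mathfrak a_1=O(a\theta)$ is odd in $q$. Then $\Psi\mathfrak a$ is the sum of $O(a\ell^2)$ and of a term odd in $q$. The latter has zero integral in $\xi$ and, if $k,k'\in\Lambda$, zero sum over $\xi\in\Lambda$.
\end{lemma}
\begin{proof}
We have
\[
 \Psi=\ell^6\,\widehat\psi(\ell(q+\tfrac n2))\,\widehat\psi(\ell(q-\tfrac n2))\bigl(|q\times\bar k|^2-\tfrac14|n\times\bar k|^2\bigr)+O(\ell^3|\bar k|).
\]
The first term is even in $q$ and is $O(\ell^4|\bar k|^2)$. Multiply the two expansions, and observe that $\Lambda-\bar k$ is symmetric when $2\bar k\in\Lambda$.
\end{proof}

\subsection{Dyadic blocks}
The \emph{block} $(m,m')$, with $m,m'\ge0$, is the support of $\chi(\ell_mk)\chi(\ell_{m'}k')$. By symmetry we only discuss $m\le m'$. The block is \emph{low} if $m'\le j+6$ and \emph{high} otherwise. High blocks with $m'-m\ge3$ do not meet $\{|n|\le4/\ell\}$ and are discarded. Put
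\[
 \Gamma=\max_{\min(m,j)\le i\le j}\gamma_i,\qquad\mu=2^{\min(m',j)},\qquad
 s=s_j(m,m')=\begin{cases}2^{m+m'-j}\,\Gamma&\text{on low blocks},\\2^j\gamma_m&\text{on high blocks}.\end{cases}
\]
We say that $\fn$ has \emph{size} $a$ on the block if $\norm{\chi(\ell_mk)\chi(\ell_{m'}k')\fn}_*\le Ca$. By \eqref{eq:Holder} and \eqref{eq:inc}, the block then contributes at most $Ca\norm A_3U_mU_{m'}$ to $\cT(\fn;A,v,v)$.

\begin{lemma}\label{lem:size}
For all integers $a,b\ge0$,
\begin{equation}\label{eq:size}
 \begin{aligned}
 |\nabla_k^a\nabla_{k'}^b\fm|&\le C_{ab}\,s\,|k|^{-a}|k'|^{-b}&&\text{on low blocks},\\
 |\nabla_{\bar k}^a\nabla_n^b\fm|&\le C_{ab}\,s\,|\bar k|^{-a}\ell^b&&\text{on high blocks}.
 \end{aligned}
\end{equation}
In particular $\fm$ has size $s$. At the lattice points of the block, $|\fl-\fm|\le C\ell^2s$.
\end{lemma}
\begin{proof}
On a low block $F$ is supported in $|\xi|\le C/\ell$. By \eqref{eq:g}, comparing each value of $\widetilde g$ with $\widetilde g(2^j)$, the bracket in $F$ is at most $C\Gamma(\ell|\xi|)^{-1/2}$. Thus
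\[
 |F|\le C\ell^3s(\ell|\xi|)^{3/2},\qquad|\nabla_\xi^2F|\le C\ell^5s(\ell|\xi|)^{-1/2}.
\]
Derivatives of $F$ in $k$ and $k'$ gain $|k|^{-1}$ and $|k'|^{-1}$, which gives \eqref{eq:size}. On the lattice cell centered at $\xi\ne0$, the value $F(\xi)$ differs from the average of $F$ by at most $C\sup|\nabla^2_\xi F|$. On the cell at the origin we use the bound for $|F|$. Summing over the cells gives $C\ell^2s$.

On a high block, the bracket times $P_\xi$ equals $-(q\cdot\nabla\widetilde g(\bar k))P_{\bar k}+O(\gamma_m\theta^2)$. By Lemma \ref{lem:cancel} we may replace $F$ by $O(\ell^2\gamma_m)=O(\ell^3s)$, and both claims follow as before.
\end{proof}

\begin{lemma}[Summation]\label{lem:sum}
For every $R\ge1$, the sum over $j$ and over all blocks satisfies
\[
 \sum s_j(m,m')\min\{1,(R\ell_j\mu)^{-2}\}\,U_jU_mU_{m'}\le CR^{-7/6}\cN_r.
\]
For $R=1$ the minimum equals one.
\end{lemma}
\begin{proof}
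Let $m\le m'\le j$, and write $a=j-m'$, $b=m'-m$ and $\Gamma=\gamma_i$. By \eqref{eq:gamma}, the ratio $\gamma_i^3/(\gamma_j\gamma_m\gamma_{m'})$ is at most $2^{a/2+b/4}$ if $i\ge m'$, and at most $2^{a/2+b}$ if $i\le m'$. Therefore
\[
 s\,(w_jw_mw_{m'})^{-1/3}\le2^{-(4a+2b)/3}\,2^{a/6+b/3}=2^{-7a/6-b/3}.
\]
The same holds up to a constant when $-6\le a<0$. On high blocks the left side is at most $C2^{-7(m-j)/12}$ and the minimum is $R^{-2}$. For fixed differences of the indices, H\"older's inequality bounds $\sum_j(w_jw_mw_{m'})^{1/3}U_jU_mU_{m'}$ by $\cN_r$. It remains to observe that $\sum_{a\ge0}2^{-7a/6}\min\{1,4^aR^{-2}\}\le CR^{-7/6}$.
\end{proof}

By Cauchy--Schwarz and Lemma \ref{lem:size}, a block contributes to $\cT(\fl-\fm;A,v,v)$ at most
\begin{equation}\label{eq:lattice}
 C\ell^2s\,U_mU_{m'}\sum_n|\widehat A(n)|.
\end{equation}
Moreover \eqref{eq:A1} gives
\begin{equation}\label{eq:Wiener}
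 \widehat{A_j}(0)\le U_j,\qquad\sum_{n\ne0}|\widehat{A_j}(n)|\le C\norm{\nabla^2A_j}_2\le C(M\ell)^{-2}U_j.
\end{equation}

\begin{corollary}\label{cor:upper}
We have $\sum_j|I_j[\widetilde g]|\le C\cN_r$. If $\cN_r<\infty$, then $\sum_jI_j[g^J]\to\sum_jI_j[g]$.
\end{corollary}
\begin{proof}
Each block contributes at most $CsU_jU_mU_{m'}$, and this is summable by Lemma \ref{lem:sum}. Each contribution is a finite sum which converges as $J\to\infty$, so dominated convergence applies.
\end{proof}

\section{The principal contribution}\label{sec:principal}

In this section and in Lemma \ref{lem:Garding} we take $\widetilde g=g$. By isotropy $\fm(k,k)$ is a linear combination of $\Id$ and $k\otimes k$. Its eigenvalue on $k^\perp$ is
\begin{equation}\label{eq:eigen}
 \tfrac12\operatorname{tr}(P_k\fm(k,k))=\frac{\ell^6}{(2\pi)^3}\int\widehat\psi(\ell q)^2\,\Omega(k+q)\,[g(k)-g(k+q)]\dd q,
\end{equation}
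where
\[
 \Omega(\xi)=|\xi\times k|^2\Bigl(1-\frac{|\xi\times k|^2}{2|\xi|^2|k|^2}\Bigr).
\]
The last factor is the effect of the pressure.

\begin{lemma}[A mean value inequality]\label{lem:mean}
For all $k\ne0$ and $t>0$,
\[
 \int_{|\xi-k|=t}\Omega(\xi)\Bigl(\frac1{|k|}-\frac1{|\xi|}\Bigr)\dd\mathcal H^2(\xi)\ge0.
\]
\end{lemma}
\begin{proof}
By homogeneity let $|k|=1$. Write $|\xi|=1+x$, so that $|1-t|-1\le x\le t$ and the surface measure becomes $2\pi t(1+x)\dd x$. The integral equals $2\pi t\int x\,\Omega\dd x$. By Heron's formula,
\[
 |\xi\times k|^2=\Xi(x):=\tfrac14(t^2-x^2)\bigl((2+x)^2-t^2\bigr).
\]
If $-x<0$ is in the range of integration, then so is $x$, and $0\le\Xi(-x)\le\Xi(x)\le(1+x)^2$. Consequently
\[
 \Xi(-x)-\frac{\Xi(-x)^2}{2(1-x)^2}\le\Xi(-x)-\frac{\Xi(-x)^2}{2(1+x)^2}\le\Xi(x)-\frac{\Xi(x)^2}{2(1+x)^2}.
\]
Thus the weight $\Omega$ at $-x$ does not exceed the weight at $x$.
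\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
On the support of $\chi(\ell_mk)$, the eigenvalue \eqref{eq:eigen} is comparable to $s_j(m,m)$.
\end{lemma}
\begin{proof}
The upper bound is in Lemma \ref{lem:size}. Let $\lambda(\rho)=-\rho^2g'(\rho)$. Then
\[
 g(k)-g(\xi)=\lambda(|k|)\Bigl(\frac1{|k|}-\frac1{|\xi|}\Bigr)+G(\xi),\qquad
 G(\xi)=\int_{|k|}^{|\xi|}\frac{\lambda(\rho)-\lambda(|k|)}{\rho^2}\dd\rho.
\]
The first term contributes nonnegatively to \eqref{eq:eigen}, by Lemma \ref{lem:mean}. By \eqref{eq:g} the function $\rho^{-1/2}\lambda$ increases, so $G\ge0$ everywhere. We may thus restrict to those $q$ which make an angle between $\pi/4$ and $\pi/3$ with $k$. There $\Omega\ge c|k|^2\ell^{-2}$ and $|\xi|\ge|k|+2^{j-1}$, so the eigenvalue is at least
\[
 c\,\ell|k|^2\int_{|k|}^{|k|+2^{j-1}}\bigl(1-\sqrt{|k|/\rho}\,\bigr)\gamma(\rho)\frac{\mathrm d\rho}\rho.
\]
The integral is at least $c\Gamma$ if $m\le j+6$, and at least $c\gamma_m(\ell|k|)^{-2}$ otherwise.
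\end{proof}

Let $\fb=\fb_j(k)$ be the positive square root of \eqref{eq:eigen}. Lemmas \ref{lem:size} and \ref{lem:pos} give
\begin{equation}\label{eq:b}
 |\nabla^a\fb|\le C_a|k|^{-a}\fb.
\end{equation}
Fix an even Schwartz function $\vartheta\ge0$ with integral one and with $\widehat\vartheta$ supported in $B_1$. The \emph{principal term} is
\[
 Q_j=\cT\bigl(\widehat\vartheta(\ell n)\fb(k)\fb(k')\Id;A_j,v,v\bigr)=\int_{\T^3}\bigl(\widehat\vartheta(\ell D)A_j\bigr)\,|\fb(D)v|^2\dd x.
\]

\begin{lemma}\label{lem:principal}
There is $c_{j_0}>0$ such that $\sum_{j\ge j_0}Q_j\ge c_{j_0}M^{-1}\cN_r$.
\end{lemma}
\begin{proof}
Here constants may depend on $j_0$. Let $m\ge0$ and $j=\max(m,j_0)$. On the support of $\chi(\ell_mk)$ the function $\fb^2$ is comparable to $w_m$. By \eqref{eq:b}, $w_m^{1/2}\Delta_mv$ is the convolution of $\fb(D)v$ with a kernel bounded by $C\ell^{-3}(1+|z|/\ell)^{-6}$. We use \eqref{eq:A3}, then Jensen's inequality and \eqref{eq:A2}, and then \eqref{eq:A2} again:
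\[
 w_m\norm{\Delta_mv}_3^3\le CMw_m\int A_j|\Delta_mv|^2\le CM\int A_j|\fb(D)v|^2\le CMQ_j.
\]
Now sum over $m$ and apply Lemma \ref{lem:inc}.
\end{proof}

\section{Estimates for the remaining terms}\label{sec:errors}

\begin{lemma}\label{lem:Garding}
If $j_0\ge j_*(\psi)$ and $\cN_r<\infty$, then $\sum_jI_j[g]\ge\frac12\sum_jQ_j-CM^{-7/6}\cN_r$.
\end{lemma}
\begin{proof}
Put $\fd=\fm-\widehat\vartheta(\ell n)\fb(k)\fb(k')\Id$ and $a_j=\min A_j$. Then
\begin{equation}\label{eq:split}
 I_j[g]=Q_j+\cT(\fl-\fm;a_j,v,v)+\cT(\fl-\fm;A_j-a_j,v,v)+\cT(\fd;A_j,v,v).
\end{equation}
The second term involves only $k=k'$. By Lemmas \ref{lem:size} and \ref{lem:pos} its modulus is at most $C\ell^2a_j\norm{\fb(D)v}_2^2\le C\ell^2Q_j$. We choose $j_*$ so that this is at most $Q_j/2$.

The mean of $A_j-a_j$ is at most $\sum_{n\ne0}|\widehat{A_j}(n)|$. Thus \eqref{eq:lattice}, \eqref{eq:Wiener} and Lemma \ref{lem:sum} bound the sum over $j$ of the third terms by $CM^{-2}\cN_r$.

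The symbol $\fd$ is even in $n$ and vanishes for $|n|>4/\ell$. By \eqref{eq:b} it satisfies \eqref{eq:size}, so it has size $s$. We claim that on each block, as a form on divergence-free fields,
\begin{equation}\label{eq:second}
 \fd=\sum_{a,b=1}^3n_an_b\,\mathfrak r_{ab},\qquad\text{with }\mathfrak r_{ab}\text{ of size }\mu^{-2}s.
\end{equation}
Let $\rho_0=2^{m'-5}$ on a low block and $\rho_0=4/\ell$ on a high one, so that $\rho_0$ is comparable to $\mu$. Let $\kappa(n)$ be a standard cutoff, equal to one on $B_{\rho_0}$ and supported in $B_{2\rho_0}$. The part $(1-\kappa)\fd$ vanishes on high blocks. On low blocks we multiply and divide it by $|n|^2$, which is comparable to $\mu^2$ there.

On the support of $\kappa$, every point of the segment $[k,k']$ has modulus comparable to $2^{m'}$. We expand in $n$ at fixed $\bar k$. By evenness there is no linear term:
\[
 \fd(k,k')=\fd(\bar k,\bar k)+\sum_{a,b}n_an_b\int_0^1(1-t)(\partial_{n_a}\partial_{n_b}\fd)(\bar k-\tfrac t2n,\bar k+\tfrac t2n)\dd t.
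\]
By \eqref{eq:size}, $\kappa$ times the integral has size $\mu^{-2}s$. By the definition of $\fb$,
\[
 \fd(\bar k,\bar k)=\operatorname{tr}\fd(\bar k,\bar k)\;\frac{\bar k\otimes\bar k}{|\bar k|^2}.
\]
Incompressibility gives $\bar k\cdot\widehat v(k)=\frac12n\cdot\widehat v(k)$ and $\bar k\cdot\widehat v(k')=-\frac12n\cdot\widehat v(k')$. Hence $\bar k\otimes\bar k$ may be replaced by $-\frac14n\otimes n$. Since $|\bar k|\ge c\mu$, this proves \eqref{eq:second}.

The factors $n_an_b$ are derivatives of $A_j$. By \eqref{eq:A1} and the two bounds for $\fd$, a block contributes to the last term in \eqref{eq:split} at most
\[
 Cs\min\{1,(M\ell\mu)^{-2}\}\,U_jU_mU_{m'}.
\]
Lemma \ref{lem:sum} with $R=M$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
For an even Schwartz function $\varphi$ and $v\in H\cap L^3$, expanding the increments gives the identity of \cite{DR}:
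\[
 \langle v\cdot\nabla v,\varphi*v\rangle=\frac14\int_{\R^3}\int_{\T^3}\nabla\varphi(z)\cdot\delta_zv\,|\delta_zv|^2\dd x\dd z.
\]
On $\Lambda\setminus\{0\}$ we have $g^J=\sum_{m=0}^J(g^m-g^{m-1})$. By \eqref{eq:g}, $g^m-g^{m-1}=\gamma_mu_m(\ell_m\,\cdot)$, where the $u_m$ are constant on $B_{1/2}$, supported in $\overline{B_2}$ and uniformly smooth. By \eqref{eq:inc} the $m$th piece contributes at most $Cw_mU_m^3$. So the inertial part of $\Pi[g^J]$ converges and is bounded by $C\cN_r$. Together with Corollary \ref{cor:upper}, this gives the existence of $\Pi_r$ and the upper bounds, with constant $CK$. Finally, Lemmas \ref{lem:principal} and \ref{lem:Garding} yield
\[
 \Pi_r\ge\bigl[K\bigl(\tfrac12c_{j_0}M^{-1}-CM^{-7/6}\bigr)-C\bigr]\cN_r,
\]
and the bracket is at least one if $C_1$ in \eqref{eq:parameters} is large.
\end{proof}

\section{The energy balance and its consequences}\label{sec:balance}

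From now on the parameters are fixed, and constants may depend on them. The Burkholder--Davis--Gundy inequality and \eqref{eq:Leray} give, for $q\ge1$,
\begin{equation}\label{eq:BDG}
 \E\Bigl[\sup_{s\le t}\norm{v(s)}_2^{2q}+\Bigl(\nu\int_0^t\norm{\nabla v}_2^2\Bigr)^q\Bigm|\mathcal F_0\Bigr]\le C_q(\norm{v_0}_2^2+\eps t)^q.
\end{equation}
By \eqref{eq:N}, every Leray solution therefore has $\E\int_0^T\cN_r\dd t<\infty$. By Lemma \ref{lem:coeff}, It\^o's formula applies to any $C^2$ function of finitely many Fourier coefficients whose derivatives grow polynomially, and its stochastic integrals are martingales.

\begin{proposition}[Balance]\label{prop:balance}
Let $\eps_r=\frac12\sum_i\langle g(D)f_i,f_i\rangle\le\eps$. For every Leray solution and $0\le s\le t$,
\begin{equation}\label{eq:balance}
 \tfrac12\E\langle g(D)v,v\rangle\Big|_s^t+\E\int_s^t\bigl[\Pi_r(v)+\nu\langle g(D)\nabla v,\nabla v\rangle\bigr]=\eps_r(t-s).
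\end{equation}
Consequently
\begin{gather}
 \E\int_s^t\cN_r(v)\le\tfrac12\E\norm{v(s)}_2^2+\eps(t-s),\label{eq:main}\\
 \E\norm{v(t)}_2^2+2\nu\,\E\int_s^t\norm{\nabla v}_2^2\le\E\norm{v(s)}_2^2+2\eps(t-s).\label{eq:mono}
\end{gather}
\end{proposition}
\begin{proof}
Apply It\^o's formula to $\frac12\langle g^J(D)v,v\rangle$ and let $J\to\infty$, using Proposition \ref{prop:flux} and dominated convergence. Then \eqref{eq:main} follows from $\Pi_r\ge\cN_r$ and $0\le g\le1$. For \eqref{eq:mono} drop $\Pi_r$ and let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $\eps=1$, every stationary Leray solution has $\E\norm v_2^{2q}\le C_q$ for all $q\ge1$.
\end{lemma}
\begin{proof}
Conditioning on an event in $\mathcal F_0$ produces another Leray solution, so \eqref{eq:main} and \eqref{eq:mono} hold conditionally on $\mathcal F_0$. Write $\mathcal E_t=1+\norm{v(t)}_2^2$. By \eqref{eq:mono}, Jensen's inequality, \eqref{eq:N} and \eqref{eq:main},
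\[
 \E[\mathcal E_1\mid\mathcal F_0]\le2+\int_0^1\E[\mathcal E_s\mid\mathcal F_0]\dd s\le C\mathcal E_0^{2/3}.
\]
Cauchy--Schwarz and \eqref{eq:BDG}, with exponent $2q-1$, give $\E[\mathcal E_1^q\mid\mathcal F_0]\le C_q\mathcal E_0^{q-1/6}$. By stationarity $\E\mathcal E_0^q\le C_q\E\mathcal E_0^{q-1/6}$. The left side is finite, so it is bounded by a constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Onsager} and \ref{thm:K41}]
\emph{Step 1: Onsager's bound and decay.}
By periodicity we may assume $|z|\le1$. Then \eqref{eq:Onsager} follows from \eqref{eq:inc}, \eqref{eq:N} and \eqref{eq:main} with $r=|z|$. If $\eps=0$, the function $E(t)=\E\norm{v(t)}_2^2$ is nonincreasing, and $y(s)=\int_s^\infty E^{3/2}$ satisfies $y\le CE$ by \eqref{eq:main}. Hence $y'\le-cy^{3/2}$ and $y(s)\le Cs^{-2}$. We conclude from $\frac t2E(t)^{3/2}\le y(t/2)$.

\emph{Step 2: stationary solutions.}
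By \eqref{eq:scaling} let $\eps=1$, so that $\nu=\eta^{4/3}$. Proposition \ref{prop:balance} gives $\nu\E\norm{\nabla v}_2^2\le1$ and
\[
 \E\Pi_r+\nu\E\langle g(D)\nabla v,\nabla v\rangle=\eps_r\in[c,1].
\]
Thus $\E\cN_r\le1$ and
\begin{equation}\label{eq:S3}
 S_3(r)\le Cr\qquad\text{for all }0<r\le1.
\end{equation}
Split the viscous term at a frequency $R\ge1$. By \eqref{eq:inc} and \eqref{eq:S3} it is at most
\[
 C\nu R^2S_3(1/R)^{2/3}+g(R)\le C(\eta R)^{4/3}+(rR)^{-1/2}.
\]
Take $R$ to be a large multiple of $1/r$, and then take $C_*$ large. For $r\ge C_*\eta$ we obtain $\E\Pi_r\ge c$, hence
\[
 \sum_{j\ge0}\gamma_j\,S_3(\ell_j)/\ell_j=\E\cN_r\ge c.
\]
By \eqref{eq:S3}, the terms with $|\log_2(\ell_j/r)|>N$ add up to at most $C2^{-N/4}$. By \eqref{eq:inc}, the others add up to at most $C_NS_3(r)/r$. Choosing $N$ large gives $S_3(r)\ge cr$.

The upper bound for the energy is in Lemma \ref{lem:energy}. Comparing $v$ with its averages on balls of radius $\rho$ gives
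\[
 c\le S_3(1)\le8\E\norm v_3^3\le CS_3(\rho)+C_\rho\E\norm v_2^3.
\]
For a small fixed $\rho$ this yields $\E\norm v_2^3\ge c$. Since $\E\norm v_2^4\le C$, Cauchy--Schwarz gives $\E\norm v_2^2\ge c$.

\emph{Step 3: existence and the inviscid limit.}
We use the compactness method of \cite{FG}. For $\nu>0$, truncate \eqref{eq:model} to frequencies at most $N$, replacing $V_e$ by the skew-symmetric operator $\mathsf P_NV_e\mathsf P_N$. Only finitely many scales remain. Each $A_j[\,\cdot\,](y)$ is a norm on the truncated space, so the coefficients are locally Lipschitz. Moreover \eqref{eq:Leray} holds with equality. The truncated system thus has global solutions. By the Krylov--Bogoliubov argument it also has a stationary solution, for which $\nu\E\norm{\nabla v}_2^2=\eps$ and $\E\norm v_2^{2q}\le C_q(\eps/\nu)^q$.

Let $v^n$ be either truncated solutions with fixed $\nu>0$ and $N\to\infty$, or Leray solutions with $\nu\to0$. Suppose that they are all stationary or all issue from the same datum (truncated, in the first case). Then $v^n(0)$ is tight in $H$, and $\E\sup_{t\le T}\norm{v^n}_2^q$ and $\E\int_0^T\cN_1(v^n)$ are bounded. In the first case this follows from \eqref{eq:BDG} and \eqref{eq:N}. In the second it follows from \eqref{eq:BDG}, \eqref{eq:main} and Lemma \ref{lem:energy}.

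By Lemma \ref{lem:coeff}, each Fourier coefficient of $v^n$ has drift bounded in $L^{3/2}$ and density of quadratic variation bounded in $L^2$, with respect to time and probability. It is therefore tight in $C([0,T])$. Since $\norm{\sum_{m>J}\Delta_mv}_3\le C2^{-J/6}\cN_1^{1/3}$, the $v^n$ are tight in $C_w([0,T];H)\cap L^3((0,T)\times\T^3)$. By the Skorokhod--Jakubowski theorem \cite{Jak}, a subsequence can be realized so as to converge almost surely, together with its data and its noises.

Because $|A_j[v]-A_j[v']|\le A_j[v-v']$, the tested coefficients of each scale are continuous on $L^3$. By Lemma \ref{lem:coeff} the scales $j>J$ contribute uniformly little. Hence the limit solves \eqref{eq:model}. Inequality \eqref{eq:Leray} and the bound for $\E\int\cN_1$ persist by lower semicontinuity, and stationarity passes to the limit.
\end{proof}

\section{High moments and strain}\label{sec:moments}

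In the last two sections $v$ is stationary, $\eps=1$, $C_*\eta\le1$, $p\ge6$ and $\E\norm v_p^p<\infty$. Set
\[
 \tn Y=(\E\norm Y_p^p)^{1/p},\qquad x_j=S_p(\ell_j)^{1/p},\qquad y_j=\tn{\Delta_jv},\qquad
 \cX_m=\sum_{j\ge0}\min(1,2^{j-m})x_j.
\]
Throughout this section $r=\ell_m\in[C_*\eta,1]$. Theorem \ref{thm:K41} then gives
\begin{equation}\label{eq:visc}
 \nu/r\le r^{1/3}\le Cx_m.
\end{equation}

\begin{definition}[Test symbols]
A test symbol is an even $\tau\in C_c^\infty(\R^3\setminus\{0\};\R^3)$ with $k\cdot\tau(k)=0$. We write $Tv=\tau(rD)\cdot v$, so that $T\PP=T$, and we put $Y=Tv$. The field $Z$ of traceless matrices is defined by
\[
 \Sigma:Z=(\Sigma^Tk\cdot\nabla\tau)(rD)\cdot v\qquad\text{for all traceless matrices }\Sigma.
\]
\end{definition}

Thus $\Sigma:Z$ is the rate of change of $Y$ under the linear flow with gradient $\Sigma$.

\begin{proposition}\label{prop:strain}
For every test symbol $\tau$ and $\delta>0$ there are $p_0,m_0$ such that, for $p\ge p_0$ and $m\ge m_0$,
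\[
 \E\int|Y|^{p-1}|Z|\dd x\le\delta\,\tn Y^{p-1}\cX_m.
\]
They can be chosen uniformly for $\tau$ in a bounded subset of $C_c^\infty(\R^3\setminus\{0\})$.
\end{proposition}
\begin{proof}
We may assume $\cX_m<\infty$. Let $\phi_r=r^{-3}\phi(\cdot/r)$ be the kernel of $T$. For any divergence-free field $W$,
\begin{equation}\label{eq:comm}
 [T(W\cdot\nabla v)-W\cdot\nabla Tv](x)=\int(\delta_{-z}W(x)\cdot\nabla)\phi_r(z)\cdot\delta_{-z}v(x)\dd z.
\end{equation}
We denote this commutator by $C_ev$ when $W=W_e$, and by $-\cD_*$ when $W=v$. Choose $L_0\ge0$ with $|k|\ge2^{7-L_0}$ on the support of $\tau$. Call a scale $j\ge j_0$ \emph{coarse} if $j\le m-L_0$ and \emph{fine} otherwise.

\emph{Step 1: It\^o's formula.}
Let $\Upsilon(y)=|y|^{p-1}$. An eddy contributes to the generator of $\int\Upsilon(Y)\dd x$ the quantity
\[
 \int\Upsilon''(Y)(TV_ev)^2+\Upsilon'(Y)\,TV_e^2v
 =\int\Upsilon''(Y)(C_ev)^2+\Upsilon'(Y)\,(TV_e^2-2X_eTV_e+X_e^2T)v.
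\]
The equality follows by expanding $C_ev=TV_ev-X_eY$ and integrating $X_e$ by parts. We use the left side for fine scales and the right side for coarse ones. Accordingly we set
\[
 \cD_j=\int TV_e^2v\,\pi_j(\mathrm de)\quad\text{($j$ fine)},\qquad
 \cD_j=\int(TV_e^2-2X_eTV_e+X_e^2T)v\,\pi_j(\mathrm de)\quad\text{($j$ coarse)},
\]
and $\cD=\cD_*+\nu\Delta Y+K\sum_j\cD_j$. We have $\int\Upsilon'(Y)\,v\cdot\nabla Y=0$, and all the terms containing $\Upsilon''$, including that of the force, are nonnegative. By stationarity the generator has mean zero. Hence, for each coarse $j$,
\begin{equation}\label{eq:Ito}
 (p-2)\,\E\iint|Y|^{p-3}|C_ev|^2\,\pi_j(\mathrm de)\dd x\le\E\int|Y|^{p-2}|\cD|\dd x.
\end{equation}
The factor $p-2$ is the source of the smallness.

\emph{Step 2: the drift.}
By \eqref{eq:comm} and \eqref{eq:inc},
\[
 \norm{\cD_*}_{p/2}\le C_\tau r^{-1}\sigma_p(r)^2,\qquad\norm{\nu\Delta Y}_{p/2}\le C_\tau\nu r^{-2}\sigma_p(r).
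\]
To estimate $\cD_j$, we pair it with a smooth scalar function $u$ and use \eqref{eq:symbol}.

If $j$ is fine, then $\langle\cD_j,u\rangle=-\cT(\sum_\xi\Psi P_\xi;A_j,v,T^*u)$, and only frequencies $|k|,|k'|\le C_\tau2^j$ occur. The symbol is the sum over $a,b$ of $k_ak'_b$ times
\[
 \ell_j^6\sum_{\xi\in\Lambda}\widehat\psi(\ell_j(\xi-k))\,\widehat\psi(\ell_j(\xi-k'))\,(|\xi|^2\delta_{ab}-\xi_a\xi_b)P_\xi.
\]
This is smooth in $(k,k')$ at scale $2^j$, and after a cutoff its $*$-norm is at most $C_\tau\ell_j$. The factor $k_a$ falls on a smooth truncation of $v$ at frequency $C_\tau2^j$, and $k_b'$ falls on $T^*u$. So \eqref{eq:Holder}, \eqref{eq:inc} and \eqref{eq:A1} give
\[
 \norm{\cD_j}_{p/2}\le C_\tau r^{-1}\sigma_p(\ell_j)^2.
\]

If $j$ is coarse, then $\langle\cD_j,u\rangle=-\cT(\sum_\xi\Psi\mathfrak a;A_j,v,u)$, with the row vector
\[
 \mathfrak a=P_\xi\tau(rk')-2\tau(r\xi)+\tau(rk).
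\]
On the support, $|\bar k|$ is comparable to $1/r$ and at least $2^{j+5}$. Since $\xi\cdot\tau(rk')=(\xi-k')\cdot\tau(rk')$ and $\xi\cdot\widehat v(k)=(\xi-k)\cdot\widehat v(k)$, we may replace $\mathfrak a$ by
\[
 \tau(rk')-2\tau(r\xi)+\tau(rk)-\frac{(\xi-k')\cdot\tau(rk')}{|\xi|^2}(\xi-k)=-2r(q\cdot\nabla\tau)(r\bar k)+O(\theta^2).
\]
Lemma \ref{lem:cancel} reduces $\Psi\mathfrak a$ to $O(\ell_j^2)$. For each of the at most $C\ell_j^{-3}$ relevant values of $\xi-k\in\Lambda$, this is a function of $(\bar k,n)$ with $*$-norm at most $C_\tau\ell_j^2$. Hence
\[
 \norm{\cD_j}_{p/2}\le C_\tau\ell_j^{-1}\sigma_p(\ell_j)\sigma_p(r).
\]
Adding these bounds, and using H\"older's inequality and \eqref{eq:visc}, we find
\begin{equation}\label{eq:drift}
 \E\int|Y|^{p-2}|\cD|\dd x\le C_\tau r^{-1}\tn Y^{p-2}\cX_m^2.
\end{equation}

\emph{Step 3: coarse eddies produce every strain.}
Let $j=m-L\ge j_0$ with $L\ge L_0$. Expanding $W_e$ to first order in \eqref{eq:comm} gives
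\[
 |C_ev-\nabla W_e:Z|\le C2^{-L}\ell_j^{-1}R,\qquad
 R(x)=r^{-1}\int|z|^2|\nabla\phi_r(z)||\delta_{-z}v(x)|\dd z,
\]
and $\tn R\le C_\tau x_m$. For traceless matrices $Z$ we have
\[
 \sum_\alpha\int_{B_1}|\nabla W^\alpha:Z|^2\ge c|Z|^2.
\]
Indeed, if the left side vanishes, then $\nabla W^\alpha:Z\equiv0$ by analyticity. In Fourier variables this says that $Zk$ is parallel to $k$ on a sphere. So $Z$ is a multiple of $\Id$, hence zero. After enlarging $j_*$, the same inequality holds for the periodized profiles $W_j^\alpha(\ell_j\,\cdot)$. Restricting to eddies with $|y-x|<\ell_j$, and using \eqref{eq:A2} and \eqref{eq:A3}, we obtain at every point
\[
 \int|C_ev|^2\pi_j(\mathrm de)\ge c\,\ell_j^{-1}A_j\,(|Z|-C2^{-L}R)_+^2\ge c_{\tau,L}\,r^{-1}|Y|\,(|Z|-C2^{-L}R)_+^2.
\]
With \eqref{eq:Ito} and \eqref{eq:drift} this yields
\[
 \E\int|Y|^{p-2}(|Z|-C2^{-L}R)_+^2\le C_{\tau,L}\,p^{-1}\tn Y^{p-2}\cX_m^2.
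\]
By the Cauchy--Schwarz and H\"older inequalities,
\[
 \E\int|Y|^{p-1}|Z|\le\bigl(C_\tau2^{-L}+C_{\tau,L}\,p^{-1/2}\bigr)\tn Y^{p-1}\cX_m.
\]
Choose first $L$ and then $p_0$, and put $m_0=j_0+L$.
\end{proof}

\begin{corollary}\label{cor:step}
There is an absolute constant $C_0$ with the following property. For every integer $N\ge1$ and $\delta>0$ there are $p_0,m_0$ such that
\[
 y_m\le C_0x_{m+N}+\delta\cX_m\qquad\text{whenever }p\ge p_0,\ m\ge m_0,\ \ell_m\ge C_*\eta.
\]
\end{corollary}
\begin{proof}
Multiply the symbols $\chi(k)P_k\mathbf e_b$ by an even partition of unity subordinate to the three cones $\{|k_a|>|k|/2\}$. This reduces us to bounding $\tn{\tau_0(rD)\cdot v}$ for nine fixed test symbols. Up to a permutation of the axes, $\tau_0$ is supported in $\{1/2\le|k|\le2,\ |k_1|\ge|k|/2\}$.

Let $\Sigma=\operatorname{diag}(-1,\frac12,\frac12)$ and $k(s)=\exp(-s\Sigma)k$ for $s\ge0$. Let $\mathcal R_s(k)$ be the rotation of least angle which takes the direction of $k$ to that of $k(s)$. Define test symbols $\tau_s$ by
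\[
 \tau_s(k(s))=\mathcal R_s(k)\tau_0(k).
\]
The direction of $k(s)$ moves along a great circle, so the derivative in $s$ of the right side is parallel to $k(s)$. Therefore $\partial_s\tau_s=P_k(\Sigma k\cdot\nabla\tau_s)$, and the associated fields satisfy $\partial_sY_s=\Sigma:Z_s$. Let $\bar s=N\log2$. Proposition \ref{prop:strain}, applied to the family $(\tau_s)_{s\le\bar s}$, makes $|\frac{\mathrm d}{\mathrm ds}\tn{Y_s}|$ an arbitrarily small multiple of $\cX_m$. We can thus arrange that
\[
 \tn{Y_0}\le\tn{Y_{\bar s}}+\delta\cX_m/9.
\]
The direction of $k(s)$ is that of $(k_1,e^{-3s/2}k_2,e^{-3s/2}k_3)$. It makes an acute angle with $k$, and $|k_1|\ge1/4$. So the functions $\mathcal R_s\tau_0$ are bounded in $C_c^\infty$, uniformly in $s\ge0$. Since a linear change of variables does not alter the $L^1$ norm of a kernel, the operators $\tau_s(rD)$ are bounded on $L^p$ by an absolute constant. Finally, $\tau_{\bar s}$ is supported in $\{2^{N-2}\le|k|\le2^{N+1}\}$, and \eqref{eq:inc} gives $\tn{Y_{\bar s}}\le Cx_{m+N}$.
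\end{proof}

\section{Completion of the proof of intermittency}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $\eps=1$ and $0<h\le1/6$. We claim that there are $p$ and $J_0$ such that
\begin{equation}\label{eq:absurd}
 S_{2p}(\ell_J)^{1/(2p)}\le2^{-2hJ},\qquad\ell_J\ge C_*\eta,
\end{equation}
can hold only for $J\le J_0$. For such $J$ we have $S_{2p}(\ell_J)^{1/(2p)}\ge c2^{-J_0/3}$ by Theorem \ref{thm:K41}. So the claim gives the theorem, with $2h$ in place of $h$, by \eqref{eq:inc} and the monotonicity of $S_p^{1/p}$ in $p$.

Assume \eqref{eq:absurd}, with $p$ to be chosen. In particular $\E\norm v_p^p<\infty$. For $j\ge J$, \eqref{eq:inc} and \eqref{eq:S3} give
\[
 S_{2p}(\ell_j)^{1/(2p)}\le C2^{-2hJ},\qquad S_3(\ell_j)^{1/3}\le C2^{-2hJ}2^{-(j-J)/3}.
\]
Interpolating between the exponents $3$ and $2p$, and recalling that $y_j\le Cx_j$, we get
\begin{equation}\label{eq:tail}
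 \sum_{j\ge J}(x_j+y_j)\le C_p2^{-2hJ}.
\end{equation}
Introduce
\[
 \Theta_j=2^{-j/2}+(J+1)2^{-hJ}2^{-hj},\qquad Q=\max_{0\le m\le J}y_m/\Theta_m<\infty.
\]
Since $2^{-1/2}\le\Theta_{j+1}/\Theta_j\le2^{-h}$, we have $\sum_m\min(1,2^{m-j})\Theta_m\le C_h\Theta_j$. By \eqref{eq:LP} and \eqref{eq:tail},
\begin{equation}\label{eq:xj}
 x_j\le C_hQ\Theta_j+C_p2^{-2hJ}\qquad\text{for all }j\ge0.
\end{equation}
For $m\le J$ we have $\Theta_m\ge(J+1)2^{-2hJ}$. Thus \eqref{eq:xj} and \eqref{eq:tail} imply
\[
 x_{m+N}\le(C_h2^{-hN}Q+C_p)\Theta_m,\qquad\cX_m\le(C_hQ+C_p)\Theta_m,
\]
where $C_h$ does not depend on $p$.

Choose $N$ and $\delta$, depending only on $h$, so that $C_h(C_02^{-hN}+\delta)\le1/2$. Then fix $p=p_0$ and $m_0$ as in Corollary \ref{cor:step}. For $m_0\le m\le J$ the corollary gives $y_m/\Theta_m\le Q/2+C_p$. For $m<m_0$, Bernstein's inequality and Lemma \ref{lem:energy} bound $y_m/\Theta_m$ by a constant. Hence $Q$ is bounded independently of $J$, of $\nu$ and of the solution.

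Inserting this in \eqref{eq:xj} and using Theorem \ref{thm:K41}, we find
\[
 c\,2^{-j/3}\le x_j\le C_h'\bigl(2^{-j/2}+(J+1)2^{-hJ}\bigr)\qquad\text{for }0\le j\le J.
\]
Fix $j$ so large that $C_h'2^{-j/2}\le\frac c22^{-j/3}$. Then either $J<j$ or $C_h'(J+1)2^{-hJ}\ge\frac c22^{-j/3}$. In both cases $J$ is bounded, which proves the claim.
\end{proof}

\end{document}
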